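\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\d{{\,\rm d}}
\def\eps{\varepsilon}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Nonexistence of highly charged nuclei]{Nonexistence of highly charged nuclei\\ in many-body Schr\"odinger theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Schr\"odinger equation for protons and neutrons allows only finitely many chemical elements, provided that the nuclear force saturates and is strictly too weak to bind neutrons alone. The bound on the nuclear charge is uniform in the number of neutrons and depends on the Coulomb coupling as the liquid drop model predicts.
\end{abstract}

\maketitle

We study the ground state energy
$$
E(Z,N)=\inf\{\langle\psi,H\psi\rangle:\ \|\psi\|=1\}
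$$
of $Z$ protons and $N$ neutrons, where $A=Z+N$, $\alpha>0$ and
$$
H=T+V+\alpha\sum_{i<j}\frac{\tau_i\tau_j}{|x_i-x_j|},\qquad
T=-\sum_{i=1}^A\Delta_i,\qquad V=\sum_I V_I .
$$
Each nucleon has a position $x_i\in\R^3$, two spin states and a charge $\tau_i\in\{0,1\}$. The wave function $\psi$ is antisymmetric, belongs to $H^1$ and is supported on $\sum_i\tau_i=Z$. A hard core is allowed but not required: for a fixed $r_c\ge0$, the function $\psi$ vanishes whenever two nucleons are closer than $r_c$. The nucleus $(Z,N)$ is called \emph{bound} if the infimum is attained once the center of mass has been separated.

In the nuclear force $V$, the index $I$ runs either over all pairs of nucleons or, if there are three-body forces, over all pairs and triples. We call these sets \emph{groups} and write $r_I$ for the diameter of $\{x_i:i\in I\}$. Each $V_I$ is a Hermitian matrix acting on the spins and charges in $I$ and conserving $\sum_{i\in I}\tau_i$. It is given by a fixed measurable function of the positions in $I$, invariant under translations and relabeling, and
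\begin{equation}\label{eq:range}
\|V_I\|\le Kv_I,\qquad v_I:=(1+r_I)^{-11}.
\end{equation}
Thus tensor forces, charge exchange and Yukawa tails are admitted. Let $P$ be the number of groups with $r_I\le1$. We assume that, for some $\eps>0$ and all particle numbers,
\begin{align}
T+V&\ge\eps(T+P)-KA, \label{eq:sat}\\
T+V&\ge\eps(T+P)\qquad\text{if }Z=0. \label{eq:neu}
\end{align}
The first condition says that nuclear matter does not collapse, and the second that neutrons alone do not bind. Both are required with an arbitrarily small margin.

Since the work of Meitner and Frisch \cite{MF} and of Bohr and Wheeler \cite{BW}, it has been believed that the repulsion of the protons ends the periodic table; see \cite{Na} for a review of the physics. The rigorous results on this question concern effective models. In the liquid drop model, large minimizers were excluded by Kn\"upfer and Muratov \cite{KM} and by Lu and Otto \cite{LO}. Frank, Killip and Nam \cite{FKN} obtained an explicit bound by cutting the drop along every plane and averaging. Their constant was lowered by Schulz \cite{Sc}, and the exact threshold was found by Chodosh and Gianocca \cite{CG}. Related results for density functionals are in \cite{LO,NV,FNV}.

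For the many-body equation, the atomic counterpart of the question is well understood. A nucleus binds only finitely many electrons \cite{Ru,Si,Li}, and the excess charge is bounded uniformly in $Z$ according to the recent preprint \cite{OA}. We know of no corresponding result for the nucleus itself. Here there is no attracting center, and the neutrons, whose number is unrestricted, supply attraction without any Coulomb repulsion. We prove the following.

\bigskip

\noindent\textbf{Theorem}. \emph{Assume \eqref{eq:range}--\eqref{eq:neu}. There is a constant $C$, depending only on $\eps$ and $K$, such that every bound nucleus $(Z,N)$ satisfies}
\begin{equation}\label{eq:Z}
Z\le 1+\frac C\alpha .
\end{equation}
\emph{If moreover $N\ge1$ and $s:=E(Z,N-1)-E(Z,N)$ is positive, then}
\begin{equation}\label{eq:N}
N\le CZ\log(2+Z/s).
\end{equation}

\medskip

\noindent\textbf{Corollary}. \emph{Under the same assumptions, the binding energy per nucleon $-E(Z,N)/A$ attains its maximum.}

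\bigskip

The order $1/\alpha$ in \eqref{eq:Z} is the one given by scaling in the liquid drop model, where the corollary is due to Frank and Lieb \cite{FL}. We do not compute $C$ or prove a matching lower bound, and we do not treat momentum-dependent forces. The bound \eqref{eq:N} degenerates as $s\to0$, but it shows that only finitely many bound nuclei are stable against $\beta$-decay. Indeed, such stability requires $E(Z,N)+s_0\le E(Z+1,N-1)$, where $s_0>0$ is the energy released in the decay of a free neutron. Since $E(Z+1,N-1)\le E(Z,N-1)$, this forces $s\ge s_0$.

We will use the inequality of Lieb and Yau \cite[Theorem 5]{LY}: for fermions with at most four internal states,
\begin{equation}\label{eq:LY}
\sum_i\delta_i^{-2}\le C\,T,\qquad \delta_i:=\min_{j\ne i}|x_i-x_j|,
\end{equation}
with a universal constant. It also simplifies our assumptions when $r_c>0$. In that case $\|V\|$ and $P$ are at most a constant times $A$, and $P$ is at most a constant times $\#\{i:\delta_i\le1\}$, hence a constant times $T$. So \eqref{eq:sat} holds after enlarging $K$, and \eqref{eq:neu} only asks that $(1-\eps')T+V\ge0$ for $Z=0$ and some $\eps'>0$. In words, neutrons should remain unbound when their mass is slightly increased.

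The key idea of the proof is the average over planar cuts from \cite{FKN}. Smooth planar cuts were used in \cite{FNV}, and the product partitions of unity below are standard in many-body theory; see \cite{RS,Le}. A cut of fixed width has a cost for every nucleon and bounds only $Z^2/A$. We therefore give each nucleon its own width, determined by the distance to its nearest neighbor. The main task is to show that the total cost is then of order $Z$, however many neutrons there are. For this we average over a second family of cuts, which surround the protons, and apply the local exclusion principle of Dyson and Lenard \cite{DL}.

\begin{proof}[Proof of the theorem]
Throughout, $C$ and $c$ are positive constants depending only on $\eps$ and $K$. We write $\langle B\rangle_\varphi=\langle\varphi,B\varphi\rangle$ in the sense of quadratic forms. Placing trial states far apart shows that $E(Z,N)$ is subadditive. Since $E(1,0)=E(0,1)=0$, it is nonpositive and nonincreasing in each argument. We put $E(0,0)=0$.

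We may assume that $Z\ge1$ and $A\ge2$. Let $E=E(Z,N)$, let $\Psi$ be a normalized ground state in the relative coordinates, and let $X=A^{-1}\sum_ix_i$. We fix a normalized $\chi\in C_c^\infty(\R^3)$ and set
$$
\psi=L^{-3/2}\chi(X/L)\,\Psi,\qquad
\langle B\rangle=\langle B\rangle_\psi,\qquad
\kappa=\langle H\rangle-E .
$$
Then $\kappa\to0$ as $L\to\infty$, and we assume $\kappa\le1$. Expectations of translation invariant functions of the positions and charges do not depend on $L$.

We first record that, for any number of nucleons,
\begin{equation}\label{eq:W}
W:=\sum_I(1+r_I)^2v_I\le C(T+P).
\end{equation}
To see this, let $R\ge1$, tile $\R^3$ by cubes $Q$ of diameter one, and let $m_Q$ count the nucleons in $Q$ with $\delta_i\le R$. By the arithmetic-geometric mean inequality, the number of groups of size $k$ with $r_I\le R$ is at most
$$
CR^{3(k-1)}\sum_Qm_Q^k
\le CR^6\sum_Q\Big(m_Q+\binom{m_Q}{k}\Big)
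\le CR^6\Big(R^2\sum_i\delta_i^{-2}+P\Big).
$$
We multiply by $R^{-9}$, sum over $R=1,2,4,\dots$ and use \eqref{eq:LY} to obtain \eqref{eq:W}.

\step{Step 1. Cutting a wave function.}
Let $\theta_1,\dots,\theta_A:\R^{3A}\to[0,\pi/2]$ be Lipschitz functions that are permuted along with the nucleons. For $S\subset\{1,\dots,A\}$ put
$$
f_S=\prod_{i\in S}\sin\theta_i\prod_{i\notin S}\cos\theta_i .
$$
Then $\sum_Sf_S^2=1$ and $\sum_S|\nabla f_S|^2=\sum_i|\nabla\theta_i|^2$, with gradients taken in $\R^{3A}$. We regard $f_S^2$ as the law of a random set $S$, which contains each $i$ independently with probability $g_i=\sin^2\theta_i$. Let $q_I$ be the probability that $I$ meets both $S$ and $S^c$. Thus
$$
q_{ij}=g_i(1-g_j)+g_j(1-g_i),\qquad q_I\le\sum_{\{i,j\}\subset I}q_{ij}.
$$
Let $H_S$ be the Hamiltonian of the nucleons in $S$, and define $T_S$, $P_S$, $W_S$ likewise. For every admissible wave function $\varphi$, the IMS formula gives
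\begin{multline}\label{eq:cut}
\sum_S\langle H_S+H_{S^c}\rangle_{f_S\varphi}
+\alpha\Big\langle\sum_{i<j}\frac{q_{ij}\,\tau_i\tau_j}{|x_i-x_j|}\Big\rangle_\varphi\\
\le\Big\langle H+\sum_i|\nabla\theta_i|^2+K\sum_Iq_Iv_I\Big\rangle_\varphi .
\end{multline}
The function $f_S\varphi$ is antisymmetric within $S$ and within $S^c$, and it respects the hard core. Hence \eqref{eq:sat}, \eqref{eq:LY} and \eqref{eq:W} apply to either fragment, and \eqref{eq:neu} applies to a fragment without protons. Moreover, $H_S+H_{S^c}$ conserves the charge of each fragment, so by subadditivity
\begin{equation}\label{eq:sub}
\langle H_S+H_{S^c}\rangle_{f_S\varphi}\ge E\,\|f_S\varphi\|^2 .
\end{equation}
All our cuts are built from the profile $\vartheta(t)=\frac\pi2\min\{t_+,1\}$.

\step{Step 2. The average over planes.}
For $\nu\in\Sph^2$ and $\ell\in\R$ we choose
$$
\theta_i=\vartheta\Big(\frac12+\frac{y_i-\ell}{w_i}\Big),\qquad
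y_i=\nu\cdot(x_i-X),\qquad w_i=\max\{1,\delta_i\}.
$$
These functions are translation invariant. We combine \eqref{eq:cut} and \eqref{eq:sub} for $\varphi=\psi$ and let $L\to\infty$. This yields
\begin{equation}\label{eq:plane}
\alpha\Big\langle\sum_{i<j}\frac{q_{ij}\,\tau_i\tau_j}{|x_i-x_j|}\Big\rangle
\le\Big\langle\sum_i|\nabla\theta_i|^2+K\sum_Iq_Iv_I\Big\rangle .
\end{equation}
The gradient of $\theta_i$ vanishes unless $|y_i-\ell|\le w_i/2$. Since $|\nabla y_i|\le1$ and $|\nabla w_i|\le\sqrt2$, we have
$$
\int_\R|\nabla\theta_i|^2\d\ell
\le\frac{\pi^2}{4}\Big(1+\frac1{\sqrt2}\Big)^2\frac1{w_i}\le\frac8{w_i}.
$$
Next, $g_i-1_{\{\ell<y_i\}}$ is an odd function of $\ell-y_i$ with compact support, so that $\int(g_i-g_j)\d\ell=y_i-y_j$. Also $|g_i-g_j|\le q_{ij}\le1$, and $q_{ij}$ vanishes for $\ell$ outside an interval of length $|y_i-y_j|+\max\{w_i,w_j\}$. As $w_i,w_j\le1+|x_i-x_j|$, it follows that
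$$
|\nu\cdot(x_i-x_j)|\le\int_\R q_{ij}\d\ell\le1+2|x_i-x_j| .
$$
We integrate \eqref{eq:plane} in $\ell$ and take the mean over $\nu$. The mean of $|\nu\cdot a|$ is $|a|/2$, so the Coulomb kernel cancels, as in \cite{FKN}. We arrive at
\begin{equation}\label{eq:key}
\frac\alpha4\,Z(Z-1)\le8\Big\langle\sum_i\frac1{w_i}\Big\rangle+6K\langle W\rangle .
\end{equation}
By \eqref{eq:sat} and \eqref{eq:W}, the right side is at most $CA$. We will show that it is at most $CZ$.

\step{Step 3. Cuts around the protons.}
Let $D(x)$ be the distance from $x\in\R^3$ to the nearest proton, and let $d_i=D(x_i)$. We define
\begin{gather*}
e(R)=\sum_i\big\|1_{\{d_i\ge R\}}\nabla_i\psi\big\|^2
+\Big\langle\sum_I1_{\{\max_{i\in I}d_i\ge R\}}\,v_I\Big\rangle,\\
n(R)=\big\langle\#\{i:R\le d_i\le6R\}\big\rangle,\qquad
n_0(R)=\big\langle\#\{i:d_i\le6R\}\big\rangle .
\end{gather*}
The function $e$ is nonincreasing, and $e\le C\langle T+P\rangle$ by \eqref{eq:W}.

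Let $R\ge1$ and $0<\gamma\le1/4$. Because of charge exchange, $D$ does not commute with $V$. We therefore begin by locating the protons with precision $R$. For $z\in R\mathbb Z^3$ and finite $\xi\subset R\mathbb Z^3$ put
$$
\phi_z=\vartheta\Big(2-\frac{D(z)}R\Big),\qquad
F_\xi=\prod_{z\in\xi}\sin\phi_z\prod_{z\notin\xi}\cos\phi_z .
$$
In any configuration at most $125Z$ of the $\phi_z$ are nonzero. The $F_\xi$ are symmetric in the nucleons, and
$$
\sum_\xi F_\xi^2=1,\qquad
\sum_\xi|\nabla F_\xi|^2=\sum_z|\nabla\phi_z|^2\le CZR^{-2}.
$$

To estimate the effect on $V_I$, fix the positions and consider two charge configurations $\tau,\tau'$ connected by $V_I$. They agree outside $I$ and have the same charge in $I$. Hence the two values of $D(z)$ differ by at most $r_I$, and the two values of $\phi_z$ agree unless $z$ lies within distance $2R$ of a member of $I$. Consequently
$$
0\le1-\sum_\xi F_\xi(\tau)F_\xi(\tau')
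=1-\prod_z\cos\big(\phi_z(\tau)-\phi_z(\tau')\big)\le Cr_I^2R^{-2}.
$$
The matrix $V_I$ has at most $64$ nonzero entries in each row and column, and so $\|\sum_\xi F_\xi V_IF_\xi-V_I\|\le Cr_I^2v_IR^{-2}$. Therefore
\begin{equation}\label{eq:locate}
\sum_\xi\langle H\rangle_{F_\xi\psi}\le E+\kappa+CR^{-2}\big(Z+\langle W\rangle\big).
\end{equation}

We now cut each $F_\xi\psi$, using the angles
$$
\theta_i=\vartheta\Big(\frac{\rho_i-r}{\gamma R}\Big),\qquad
\rho_i=\operatorname{dist}(x_i,\xi),\qquad 2R\le r\le3R .
$$
These depend on the positions only. Where $F_\xi\ne0$, every proton is within distance $R$ of $\xi$, and every point of $\xi$ is within distance $2R$ of a proton. Thus $d_i-2R\le\rho_i\le d_i+R$ there, which implies
\begin{equation}\label{eq:S}
\{i:d_i\ge6R\}\subset S\subset\{i:d_i>R\}
\qquad\text{wherever } f_SF_\xi\ne0 .
\end{equation}
In particular, $S$ contains only neutrons. For operators $B_S$ we abbreviate
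$$
\cM[B_S]=\frac1R\int_{2R}^{3R}\sum_{\xi,S}\langle B_S\rangle_{f_SF_\xi\psi}\d r ,
$$
so that $\cM[1]=1$.

Denote the mean over $r$ by a bar. The gradient of $\theta_i$ vanishes unless $\rho_i-\gamma R\le r\le\rho_i$, and $q_{ij}$ vanishes unless $\min\{\rho_i,\rho_j\}-\gamma R\le r\le\max\{\rho_i,\rho_j\}$. Hence, where $F_\xi\ne0$,
\begin{equation}\label{eq:means}
\overline{|\nabla\theta_i|^2}\le\frac{C}{\gamma R^2}\,1_{\{R\le d_i\le6R\}},
\qquad
\overline{q_I}\le6\gamma\quad\text{if }r_I\le\gamma R .
\end{equation}
By \eqref{eq:S}, $q_I$ vanishes there unless $\max_{i\in I}d_i\ge R$. The groups with $r_I>\gamma R$ contribute at most $(\gamma R)^{-2}W$ to $\sum_Iq_Iv_I$. We drop the nonnegative Coulomb term on the left of \eqref{eq:cut} and use \eqref{eq:locate} and \eqref{eq:W}. The result is
\begin{equation}\label{eq:outer}
\cM[H_S+H_{S^c}]\le E+\kappa+C\cR,
\end{equation}
where
$$
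\cR:=\gamma\,e(R)+\frac{n(R)}{\gamma R^2}+\frac{Z+\langle T+P\rangle}{\gamma^2R^2}.
$$
We also note that $\sum_{\xi,S}(f_SF_\xi)^2=1$ implies the pointwise bound
\begin{equation}\label{eq:grad}
\sum_{\xi,S}|\nabla_i(f_SF_\xi\psi)|^2\ge|\nabla_i\psi|^2 .
\end{equation}

\step{Step 4. The exclusion principle.}
Let $p(R)$ be the probability in the state $\psi$ that $\max_id_i\ge R$. We claim that for $R\ge1$ and $0<\lambda\le1/4$,
\begin{align}
n(R)&\le\lambda^2R^2e(R/2)+C\lambda^{-3}Z\,p(R/2),\label{eq:pauli}\\
n_0(R)&\le\lambda^2R^2\langle T\rangle+C\lambda^{-3}Z.\label{eq:pauli0}
\end{align}
Fix all charges, as well as the positions and spins of the protons, and tile $\R^3$ by cubes of side $\lambda R$. With two spin states, the Neumann Laplacian on such a cube has two zero modes, and its next eigenvalue is $\pi^2(\lambda R)^{-2}$. We decompose the configuration space according to which neutrons lie in a given cube $Q$. By antisymmetry, the kinetic energy of the neutrons in $Q$ is at least $\pi^2(\lambda R)^{-2}$ times the expectation of $(n_Q-2)_+$, where $n_Q$ is their number.

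At most $C\lambda^{-3}Z$ cubes meet $\{R\le D\le6R\}$, and all of them lie in $\{D\ge R/2\}$. For these cubes,
$$
n_Q\le(n_Q-2)_++2\cdot1_{\{\max_id_i\ge R/2\}} .
$$
Summing over them and integrating over the fixed variables proves \eqref{eq:pauli}. For \eqref{eq:pauli0} we use the cubes that meet $\{D\le6R\}$, estimate $n_Q\le(n_Q-2)_++2$, and add the $Z$ protons.

We can now show that
\begin{equation}\label{eq:total}
\langle T+P\rangle\le CZ .
\end{equation}
Take $R=\gamma^{-2}$ in \eqref{eq:outer}, and apply \eqref{eq:neu} to $S$ and \eqref{eq:sat} to $S^c$. By \eqref{eq:S}, \eqref{eq:means} and \eqref{eq:grad}, the left side of \eqref{eq:outer} is at least
$$
\eps\langle T\rangle+\eps(1-6\gamma)\langle P\rangle-Kn_0(R).
$$
On the right side, $E+\kappa\le1$ and $\cR\le C\gamma\langle T+P\rangle+n_0(R)+Z$. Fixing $\gamma$ small enough, we find $\langle T+P\rangle\le C(n_0(R)+Z)$, with $R$ depending only on $\eps$ and $K$. Now \eqref{eq:pauli0} with a sufficiently small $\lambda$ gives \eqref{eq:total}. In turn, \eqref{eq:pauli0} and \eqref{eq:total} show that $n_0(2)\le CZ$.

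\step{Step 5. The distant neutrons.}
We return to \eqref{eq:outer} with arbitrary $R\ge1$ and $0<\gamma\le1/4$. Let $s\ge0$ be defined as in the theorem, with $s=0$ if $N=0$. If $S$ is a nonempty set of neutrons, then $H_{S^c}\ge E(Z,N-1)=E+s$. By \eqref{eq:S}, therefore,
$$
\cM[H_{S^c}]\ge E+s\,p(7R).
$$
For the other fragment, \eqref{eq:neu}, \eqref{eq:LY} and \eqref{eq:W} give
$$
H_S\ge c\Big(T_S+W_S+\sum_{i\in S}(\delta_i^S)^{-2}\Big),
$$
where $\delta_i^S$ is the distance to the nearest neighbor within $S$. If $d_i\ge7R$, then by \eqref{eq:S} the set $S$ contains $i$ and all nucleons within distance $R$ of $x_i$. In particular, only sets containing $i$ contribute to \eqref{eq:grad} in this region. The groups with $r_I>R$ contribute at most $R^{-2}\langle W\rangle$ to $e(7R)$. Hence
$$
\cM[H_S]\ge c\big(e(7R)+h(R)-R^{-2}\langle W\rangle\big),
$$
where
$$
h(R):=\Big\langle\sum_i1_{\{d_i\ge7R,\ \delta_i\le R\}}\,\delta_i^{-2}\Big\rangle .
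$$
By \eqref{eq:total} and by \eqref{eq:pauli} with $\lambda=\gamma$, we have $\cR\le2\gamma e(R/2)+C\gamma^{-4}ZR^{-2}$. Thus \eqref{eq:outer} implies
\begin{equation}\label{eq:iter}
e(7R)+h(R)+s\,p(7R)\le C\gamma\,e(R/2)+C\kappa+C\gamma^{-4}ZR^{-2}.
\end{equation}
We fix $\gamma$ so small that the coefficient of $e(R/2)$ is at most $14^{-3}$. Then
$$
e(14t)\le14^{-3}e(t)+C(\kappa+Zt^{-2})\qquad\text{for }t\ge1/2 .
$$
On $[1/2,7]$ we have $e\le CZ$ by \eqref{eq:total}. Induction over the intervals $14^k[1/2,7]$ now yields $e(t)\le C(\kappa+Zt^{-2})$ for all $t\ge1/2$.

We insert this bound into \eqref{eq:iter} and \eqref{eq:pauli}. Since $h$, $p$ and $n$ do not depend on $L$, we may let $L\to\infty$. For all $R\ge1$ and $0<\lambda\le1/4$, we obtain
\begin{equation}\label{eq:decay}
h(R)+s\,p(7R)\le CZR^{-2},\qquad
n(R)\le CZ\big(\lambda^2+\lambda^{-3}p(R/2)\big).
\end{equation}
In particular, $n(R)\le CZ$.

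\step{Step 6. Conclusion.}
For every $R>0$ we have
$$
\frac1{w_i}\le\frac1R+\frac R{\delta_i^2}\,1_{\{\delta_i\le R\}} .
$$
We use this for the nucleons with $7R\le d_i<14R$, where $R=1,2,4,\dots$. For those with $d_i<7$ we use $w_i\ge1$. By \eqref{eq:decay},
$$
\Big\langle\sum_i\frac1{w_i}\Big\rangle
\le n_0(2)+\sum_{R=1,2,4,\dots}\Big(\frac{n(7R)}R+R\,h(R)\Big)\le CZ .
$$
Also $\langle W\rangle\le CZ$ by \eqref{eq:W} and \eqref{eq:total}. Hence \eqref{eq:key} becomes $\alpha Z(Z-1)\le CZ$, which is \eqref{eq:Z}.

Finally, let $s>0$ and $R_*=14(1+Z/s)^{1/2}$. For $R\ge R_*$, the first bound in \eqref{eq:decay} gives $p(R/2)\le C(R_*/R)^2$. The second one, with $\lambda=\frac14(R_*/R)^{2/5}$, then gives $n(R)\le CZ(R_*/R)^{4/5}$. For $R<R_*$ we use $n(R)\le CZ$. Therefore
$$
N\le n_0(2)+\sum_{R=1,2,4,\dots}n(R)\le CZ\log R_* ,
$$
and \eqref{eq:N} follows.
\end{proof}

\begin{proof}[Proof of the corollary]
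We need the familiar consequence of the HVZ theorem that strict subadditivity implies binding, and we check it in our setting. Suppose that $A\ge2$ and that, for some $b>0$,
$$
E(Z',N')+E(Z-Z',N-N')\ge E(Z,N)+b
$$
for all divisions into two nonempty fragments. Take a minimizing sequence in the relative coordinates and multiply it by slowly varying functions of $X$ as before. Apply \eqref{eq:cut} with $\theta_i=\vartheta(y_i-\ell)$ and average over $\ell\in[0,M]$. Since $\min_iy_i\le0$, both fragments are nonempty whenever $\max_iy_i\ge M+1$. The probability of this event is thus at most $b^{-1}(o(1)+C_A/M)$, where $C_A$ depends only on $A$ and $K$. Using the six coordinate directions for $\nu$, we see that the sequence is tight. It is also bounded in $H^1$, so Rellich's theorem and lower semicontinuity provide a minimizer.

By induction on $A$, every $E(Z,N)$ is therefore the total energy of a partition of the nucleons into bound nuclei and single nucleons. If $E$ vanishes identically there is nothing to prove. Otherwise the supremum of $-E/A$ is positive and equals the supremum over bound nuclei with $Z\ge1$. For these, \eqref{eq:W}, \eqref{eq:total} and \eqref{eq:Z} give $-E\le CZ\le C(1+1/\alpha)$. So only finitely many of them have $-E/A$ above half the supremum, and the supremum is attained.
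\end{proof}

\end{document}
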